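\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\OR}{{\rm OR}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\T}{{\cal T}}
\newcommand{\M}{{\cal M}}
\newcommand{\rS}{{\rm r}\Sigma}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large \bf Core models past limits of Woodin cardinals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This paper extends the construction of the core model $K$ to universes
with infinitely many, or even class many, Woodin cardinals.

The closest earlier result is due to Schindler \cite{Sch}: $K$ exists up
to a measurable $\Omega$ if there are $n<\omega$ Woodin cardinals below
$\Omega$ and $M_{n+1}^\#$ does not exist. He builds $K$ in $n+1$ steps,
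each a core model over the outcome of the previous one, and he leaves
generalizations open. Steel used such a recursion to show that
$K^{M_n}=M_n$ for $n\leq\omega$ (see \cite[\S1]{Schl}); there the model
to be built is given in advance. Jensen and Steel \cite{JS} removed the
measurable cardinal for $n=0$. For local core models with more Woodin
cardinals see also \cite{Fer}.

The new difficulty arises at a limit $\lambda$ of Woodin cardinals. A
mouse over $K|\lambda$ is only known to be iterable above $\lambda$, and
it might define a new bounded subset of $\lambda$. At a single Woodin
cardinal one excludes this by reflecting the mouse into the previous
step of the recursion. At a limit there is no previous step. We show
that the recursion nevertheless passes every limit, and that $K$
satisfies weak covering there.

Call a premouse {\em small} if no extender on its sequence has a critical
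point which is a limit of Woodin cardinals of the level where the
extender is indexed. Our standing hypothesis is:
\begin{center}
(S)\quad Every countably iterable premouse is small.
\end{center}

Let $\Omega$ be a measurable cardinal or $\OR$, and let $\Delta$ consist
of the Woodin cardinals below $\Omega$. An {\em endpoint} is an ordinal
$\eta<\Omega$ which is $0$, a member of $\Delta$, or a limit of members
of $\Delta$. We write $\eta'$ for the least member of
$\Delta\cup\{\Omega\}$ above $\eta$, and call $(\eta,\eta')$ a
{\em window}. Let $K|0$ be trivial, let $K|\eta'$ be the core model over
$K|\eta$ of height $\eta'$ whenever (F3) below provides one, and take
unions at limits. We say that $K$ {\em exists} if this recursion reaches
$\Omega$.

\begin{thm}\label{main}
Assume {\rm (S)}.

(1) Let $\eta>0$ be an endpoint such that $K|\eta$ exists. Then no mouse
over $K|\eta$ defines a new bounded subset of $\eta$. Every such mouse is
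a countably iterable ordinary premouse in which all Woodin cardinals
$\leq\eta$ of $V$ are Woodin.

(2) Either $K$ exists, or there are a window $(\eta,\eta')$ and a
transitive model $W$ of {\sf ZFC} of height $\Omega$ with the following
properties: $K|\eta$ exists and has universe $V_\eta^W$, and all members
of $\Delta$ as well as some ordinal in $(\eta,\eta')$ are Woodin in $W$.
Unless $\eta'=\OR$, $W$ is a countably iterable premouse which extends
$K|\eta$.

(3) If $K$ exists, then it is countably iterable, its Woodin cardinals
are exactly the members of $\Delta$, and $\mu^{+K}=\mu^+$ for every
singular cardinal $\mu<\Omega$.
\end{thm}

One additional Woodin cardinal need not change an infinite order type,
which is why (2) records its position. We do not claim that the two
alternatives in (2) exclude each other. For finite $\Delta$ it is enough
to count.

\begin{cor}\label{finite}
Let $n<\omega$. Then $K$ exists in each of the following cases.

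(a) $\Omega$ is measurable, there are $n$ Woodin cardinals below
$\Omega$, and $M_{n+1}^\#$ does not exist.

(b) $\Omega=\OR$, there are $n$ Woodin cardinals, and no inner model has
$n+1$ Woodin cardinals.
\end{cor}

In case (a) we obtain the model of \cite{Sch}. Case (b) needs no
measurable cardinal above the Woodin cardinals.

The idea of transferring iterability by a comparison with a Q-structure
(Lemmas \ref{comp} and \ref{trees}) is taken from \cite{Sch}. The limit
step combines three older techniques: interpolation as in Jensen's proof
of $\square$ \cite{Jen}, the collapsing mice of the covering lemma
\cite{MSS}, and the identification of branches by cofinal hulls, as in
the analysis of HOD \cite{SW}.

\bigskip
Premice are those of \cite{Out}. We write $N|\gamma$ for the passive
initial segment of $N$ of height $\gamma$. A premouse carries a degree
$k<\omega$ for which it is $k$-sound. It is {\em countably iterable} if
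every countable premouse which weakly $k$-embeds into it is
$(k,\omega_1,\omega_1+1)$-iterable, where the game ends once a round has
length $\omega_1+1$. Definitions may use parameters, and Woodinness in a
premouse is witnessed by extenders from its sequence.

An ordinal $\gamma$ is a {\em strong cutpoint} if no $E$ on the sequence
has ${\rm crit}(E)\leq\gamma\leq{\rm lh}(E)$. In a small premouse, all
Woodin cardinals and all limits of Woodin cardinals are strong cutpoints,
and no Woodin cardinal is a limit of Woodin cardinals.

\begin{defn}
Let $P$ be a passive premouse of height $\gamma$ without a largest
cardinal. A {\em mouse over} $P$ is a $P$-premouse whose countable hulls
are $(\omega_1+1)$-iterable.

An {\em extension} of $P$ is an ordinary premouse $N$, of a degree $k$
with $\rho_k(N)\geq\gamma$, such that $N|\gamma=P$, $\gamma$ is a strong
cutpoint of $N$, and all bounded subsets of $\gamma$ in $N$ belong to
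$P$. It is {\em good} if, read as a $P$-premouse, it is a mouse over $P$.
\end{defn}

Standard parameters, cores and soundness {\em over} $\gamma$ refer to
this reading, in which all ordinals $\leq\gamma$ are put into the hulls.

\begin{defn}
An extension $R$ of $P$ of degree $k$ is {\em short} if it is sound over
$\gamma$ and $\rho_{k+1}(R)\leq\gamma$. It {\em escapes} $N$ if some
subset of $\gamma$ which is definable over $R$ is missing from $N$.

A {\em Q-structure} for $P$ is a short good extension $Q$ such that $Q=P$
or $\gamma$ is Woodin in $Q$, and such that $Q$ defines a new bounded
subset of $\gamma$, a singularization of $\gamma$, or some other witness
that $\gamma$ is not Woodin.
\end{defn}

\begin{defn}
$P$ is {\em stable} if each good extension $N$ of $P$, of degree $k$
say, is countably iterable and satisfies $\rho_{k+1}(N)\geq\gamma$, and
$\gamma$ is Woodin or a limit of Woodin cardinals in each such $N\neq P$.

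$P$ is {\em $V$-Woodin} if $\gamma$ is inaccessible and, for every
$A\subset\gamma$ which is amenable to $P$, some $\kappa<\gamma$ is
${<}\gamma$-$A$-strong via extenders from the sequence of $P$.
\end{defn}

\begin{defn}
A putative normal tree is {\em local} if it is a concatenation of pieces
as follows. Only the last piece may drop. Each piece lives on an interval
$(\zeta,\alpha)$ of its first model, where $\zeta$ is a strong cutpoint,
$\alpha$ is a successor cardinal, and the interval contains no Woodin
cardinal.

At a limit of pieces, $\Sigma(\T)$ is the only cofinal branch, provided
that it is well-founded. At other limits, $\Sigma(\T)$ is the cofinal
well-founded branch $b$, if any, such that a Q-structure for $\M(\T)$ is
an initial segment of $\M^\T_b$.
\end{defn}

Besides comparison, solidity and universality \cite{Out}, we use the
following results. As in \cite{Sch}, the results about $K^c$ and $K$ are
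used in their relativized form, for tame mice over a premouse $P$ of
height $\eta$.

\bigskip\noindent
{\bf (F1)} (\cite{ANS}, \cite[\S6]{Out}) The tame levels of a $K^c$
construction over $P$, and in particular those of a fully backgrounded
one, are countably iterable above $\eta$.

\bigskip\noindent
{\bf (F2)} (\cite[\S11]{FSIT}, \cite{IMMW}) If $\delta>\eta$ is Woodin,
then the $\delta$th model of the maximal $K^c$ construction, or of the
maximal fully backgrounded construction, over $P$ is $V$-Woodin if it is
reached. If there are $m$ Woodin cardinals above $\eta$ and a measurable
above them, then $M_m^\#(P)$ exists and is a mouse over $P$.

\bigskip\noindent
{\bf (F3)} The core model $K(P)$ of height $\theta$ exists in the
following two cases.

(i) (\cite{CMIP}, \cite[\S2]{CMMW}) $\theta$ is measurable or Woodin, and
$K^c(P)$, built up to $\theta$, is tame, has no Woodin cardinal above
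$\eta$, and is iterable above $\eta$ via $\Sigma$ for trees of length
$<\theta$. For Woodin $\theta$, $K(P)$ is the union of the core models
whose heights are measurable closure points of the construction.

(ii) (\cite{JS}) $\theta=\OR$, and no inner model containing $P$ has a
Woodin cardinal above $\eta$.

In both cases $K(P)$ has no Woodin cardinal above $\eta$. Above $\eta$ it
is countably iterable, and iterable for normal trees of length $<\theta$.
By universality, every sound mouse over $P$ which projects to $P$ is one
of its levels. It computes the successors of singular cardinals in
$(\eta,\theta)$ correctly \cite{MiSch,JS}. If $\theta$ is Woodin, then it
is $V$-Woodin, by maximality (\cite[Theorem 2.3]{SS}; cf.~\cite{Sch}).

\bigskip\noindent
{\bf (F4)} (\cite{MaSt}, \cite[\S6]{Out}) Let $b\neq c$ be cofinal
branches of a normal tree $\T$. Then $\delta(\T)$ is Woodin with respect
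to its subsets in $\M_b\cap\M_c$, and
$\ran(i_{\xi b})\cap\ran(i_{\xi'c})\cap\delta(\T)$ is bounded in
$\delta(\T)$ whenever these maps are defined. A Q-structure for $\M(\T)$
is not an initial segment of both $\M_b$ and $\M_c$.

\bigskip\noindent
{\bf (F5)} (\cite{MSS}, \cite[Chapter 3]{Zem}) Let $R$ be an extension of
$R|\gamma$ of degree $n$, with $R=\Hull^R_{n+1}((\gamma+1)\cup p)$ and $p$
solid. Let $\nu$ be $\gamma$ or $\gamma^{+R}$, and suppose that
$\nu\leq\rho_n(R)$ is regular with respect to $\rS_n^R$ functions. Let
$\sigma\colon R|\nu\to M$ be cofinal and $\Sigma_0$-elementary, and let
$i\colon R\to\tilde R={\rm Ult}_n(R,\sigma)$. If $\tilde R$ is
well-founded, then it is a premouse extending $M$, $i$ is an
$n$-embedding extending $\sigma$, and $i(p)$ is solid and generates
$\tilde R$ over $i(\gamma)$. (No protomice arise, as $\gamma$ is a strong
cutpoint.) Moreover:

(i) If $\sigma$ extends to an elementary map $R\to Q$, then there is a
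weak $n$-embedding $\tilde R\to Q$ which is the identity on $M$.

(ii) If $\sigma$ is a restriction of an elementary $\pi\colon H\to
H_\Theta$, where $R|\nu\in H$ and ${}^\omega H\subset H$, then every
countable hull of $\tilde R$ weakly $n$-embeds into $R$, with the
preimage of $i(\gamma)$ going to $\gamma$.

\section{The construction.}

We assume (S) from now on. $\Theta$ always denotes a large regular
cardinal. We shall verify the following statements by induction on those
endpoints $\eta>0$ for which $K|\eta$ exists.

\bigskip
{\bf A}${}_{1,\eta}$. \ $K|\eta$ is a countably iterable premouse whose
Woodin cardinals are the members of $\Delta\cap\eta$.

\bigskip
{\bf A}${}_{2,\eta}$. \ If $\eta\in\Delta$, then $K|\eta$ is $V$-Woodin.

\bigskip
{\bf A}${}_{3,\eta}$. \ $K|\eta$ is stable.

\bigskip
If $P$ is stable and has height $\gamma$, then every mouse over $P$ can be
read as a good extension of $P$. This follows by induction on levels and
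degrees. Stability says that no projectum falls below $\gamma$, so the two
fine structures could only differ if an ordinary core map
$\sigma\colon\bar N\to N$ had critical point $\gamma$. But $\bar N$ and
$N$ are small and have the same subsets of $\gamma$, so $\gamma$ is a
strong cutpoint of both. They (or their countable hulls) thus compare
above $\gamma$. The comparison maps commute with $\sigma$, and therefore
$\sigma(\gamma)=\gamma$. In particular, the statements above give Theorem
\ref{main} (1).

\begin{lemma}\label{comp}
Let $R$ and $N$ be good extensions of a premouse $P$ of height $\gamma$.
Suppose that $R$ is short and escapes $N$, and let $k$ be the degree of
$N$.

(a) If $N$ is short, then $N\trianglelefteq R$.

(b) Every $\rS_{k+1}^N$ subset of $\gamma$ is definable over $R$.

(c) If $R$ is countably iterable in every degree in which it is an
extension of $P$, then $N$ is countably iterable.

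(d) Let $R$ and $N$ be countable, let $R$ have degree $n$ with
$\gamma<\rho_n(R)$, and let $\rho_{k+1}(N)>\gamma$. Then, for any strategy
for $R$, $N$ embeds into a model which is reached from $R$ with a drop.
Here passing to a proper level or to a lower degree counts as a drop.
\end{lemma}

{\sc Proof.} Taking a countable hull which contains any alleged
counterexample, we may assume that $R$ and $N$ are countable. Two short
good extensions are lined up, and a proper level of $N$ does not escape
$N$. This gives (a), and (b) and (c) for short $N$.

Now suppose that $N$ is not short, so that $\rho_k(N)>\gamma$. Let $n$ be
such that $\rho_{n+1}(R)\leq\gamma<\rho_n(R)$, and let $t\subset\gamma$ be
the $\rS_{n+1}$ master code of $R$ over $\gamma$. Then $t\notin N$.
Compare $R$ with $N$ above $\gamma$, with last models $R^*$ and $N^*$.

If $R^*\triangleleft N^*$, or if $R^*=N^*$ and the $N$-side drops, then
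the $R$-side does not drop, and $t$ is $\rS_{n+1}$ over $R^*$. This yields
$t\in N$, except perhaps when the $N$-side drops only in degree, to $d<k$
say. In that case $N^*$ is not $(d+1)$-sound, so $n\leq d$. But then
$\rho_{n+1}(N^*)\geq\rho_{d+1}(N^*)>\gamma$, which is also impossible.

We therefore have a $k$-embedding $N\to N^*\trianglelefteq R^*$ which
fixes $\gamma+1$ pointwise. If $N^*=R^*$, then $k$ is at most the degree
of $R^*$, because $N^*$ is $k$-sound and $\rho_k(N^*)>\gamma$. Now (b)
follows from the closeness of the extenders used, and (c) follows by
pulling back a strategy for $R^*$. If (d) failed, then $N^*=R^*$, $k=n$,
and neither side would drop. Then $t$ would be $\rS_{k+1}$ over $N$, and
hence in $N$. \hfill $\square$

\bigskip
A Q-structure escapes every extension in which $\gamma$ is Woodin. Hence
Q-structures are unique. If $N$ is countably iterable and $\gamma$ is a
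limit cardinal of $N$ which is not Woodin in $N$, then the Q-structure
for $N|\gamma$ is a proper level of $N$. We denote it by $Q^N(\gamma)$.

\begin{lemma}\label{succ}
Every countably iterable $V$-Woodin premouse $P$ is stable.
\end{lemma}

{\sc Proof.} Let $\delta$ be the height of $P$. It is Woodin in every
proper extension of $P$, and the Woodin cardinals of $P$ are bounded in
$\delta$ by smallness. Let $N$ be a good extension of $P$ of degree $k$.
Pick $X\prec H_\Theta$ with $N\in X$ and $X\cap V_\delta=V_\gamma$ for
some $\gamma<\delta$, and let $\bar N$ be the collapse of $N$. Then
$\bar N$ is a good extension of $P|\gamma$, and $Q^P(\gamma)$ escapes
$\bar N$. By Lemma \ref{comp}, $\bar N$ is countably iterable and its
$\rS_{k+1}$ subsets of $\gamma$ belong to $P$. If $N$ were not countably
iterable, or if $\rho_{k+1}(N)<\delta$, then $X$ would contain a witness,
and this would also be a witness for $\bar N$. \hfill $\square$

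\begin{lemma}\label{W}
Let $P\in V_\Omega$ be stable or trivial. Then all levels of all $K^c$
constructions over $P$ are countably iterable ordinary premice. The fully
backgrounded construction over $P$ yields a countably iterable premouse
of height $\Omega$ in which every member of $\Delta$ above $P\cap\OR$ is
Woodin.
\end{lemma}

{\sc Proof.} A first non-small level would be tame. It would then be
countably iterable by (F1) and stability, contrary to (S). So all levels
are small, and the first assertion follows in the same way. If
$\delta\in\Delta$ is above $P\cap\OR$, then the $\delta$th model is
$V$-Woodin by (F2), hence stable. Inductively, all later models are good
extensions of it, and so $\delta$ stays Woodin. \hfill $\square$

\bigskip
Taking $P$ trivial, we see that no member of $\Delta$ is a limit of
members of $\Delta$.

\begin{lemma}\label{trees}
Let $\T$ be a local tree according to $\Sigma$ on a countably iterable
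premouse. If $\T$ has a last model, then it is well-founded. If $\T$ has
limit length and $\Sigma(\T)$ is undefined, then $\M(\T)$ is stable and
$\delta(\T)$ is Woodin in all its proper good extensions.
\end{lemma}

{\sc Proof.} Let bars denote the collapse of a countable hull $H$ of
$H_\Theta$, and let $\Lambda$ be a strategy for the first model of
$\bar\T$. At a limit stage inside a piece, the model of the branch chosen
by $\Lambda$ has a Q-structure as an initial segment, since the interval
of the piece contains no Woodin cardinal. By (F4) and the uniqueness of
Q-structures, $\bar\T$ is according to $\Lambda$. This deals with last
models and with limits of pieces.

In the remaining case, let $b=\Lambda(\bar\T)$, and let
$R\trianglelefteq\M^{\bar\T}_b$ be the Q-structure for $\M(\bar\T)$. If
$\M(\T)$ has a Q-structure $Q$, then $\bar Q=R$. By (F4),
$\Sigma^1_1$ absoluteness and the homogeneity of the collapse, we then
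have $b\in\bar H$, and $\Sigma(\T)$ is defined.

Suppose that $\M(\T)$ has no Q-structure, and let $N$ be a good extension
of it, of degree $k$. If $N\neq\M(\T)$, then $\delta(\T)$ is Woodin in
$N$, as no level of $N$ is a Q-structure. We may assume that $N\in H$.
Then $R$ escapes $\bar N$, so $\bar N$ is iterable by Lemma \ref{comp}
(c). Thus $N$ is countably iterable. If $\rho_{k+1}(N)<\delta(\T)$, then
the core of $N$ over $\delta(\T)$ would be a Q-structure, by Lemma
\ref{comp} (b). \hfill $\square$

\bigskip
{\bf The successor step.} Let $\eta$ be an endpoint such that $P=K|\eta$
exists and satisfies the inductive statements. If (F3) applies with
$\theta=\eta'$, then $K|\eta'$ is a mouse over $P$. So
{\bf A}${}_{1,\eta'}$ follows from (F3) and the statements for $\eta$. If
$\eta'<\Omega$, then {\bf A}${}_{2,\eta'}$ and {\bf A}${}_{3,\eta'}$
follow from (F3) and Lemma \ref{succ}.

Suppose that (F3) does not apply. We produce $W$ as in Theorem \ref{main}
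(2). If $\eta'\neq\OR$, let $N$ be $K^c(P)$ built up to $\eta'$. It is
countably iterable by Lemma \ref{W}.

\medskip
{\em Case 1.} $\eta'\neq\OR$, and $N$ has a Woodin cardinal above $\eta$.

If $\eta'=\Omega$, set $W=N$. Otherwise $N$ is stable by (F2) and Lemma
\ref{succ}, and we apply Lemma \ref{W} to $N$.

\medskip
{\em Case 2.} $\eta'\neq\OR$, and $N$ has no Woodin cardinal above $\eta$.

All normal trees on $N$ above $\eta$ of length $<\eta'$ are local, and
$\Sigma$ fails for one of them, $\T$. We have $\eta<\delta(\T)<\eta'$.
By Lemma \ref{trees} we may apply Lemma \ref{W} to $\M(\T)$.

\medskip
{\em Case 3.} $\eta'=\OR$.

Some inner model $V'$ with $P\in V'$ has a Woodin cardinal above $\eta$.
By \cite[\S11]{FSIT}, the $1$-small fully backgrounded construction over
$P$ in $V'$ yields a class $P$-premouse $W_0$ with a Woodin cardinal above
$\eta$. By {\bf A}${}_{1,\eta}$ and {\bf A}${}_{2,\eta}$, it suffices to
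find such a model whose bounded subsets of $\eta$ all lie in $P$. If $W_0$
is not as required, let $R$ be its first level which defines a new bounded
subset of $\eta$. Then $R$ is sound and projects to $P$. Since $P$ is
stable, $R$ is not iterable in $V$.

We use the absoluteness argument of \cite[\S2]{CMIP}. Let
$g\subset{\rm Col}(\omega,\eta)$ be $V$-generic. The background extenders
lift to $V'[g]$, where $R$ is countable. By \cite[\S12]{FSIT}, in $V'[g]$
each countable putative normal tree on $R$ has a well-founded last model
or a maximal well-founded branch. Weaken this statement by asking, for
each countable $\alpha$, only for a model which is well-founded or has
$\alpha$ in its well-founded part. The result is $\Pi^1_2$, so it holds in
all generic extensions of $V[g]$.

By (F4), a Q-structure which is a level of $L[\M(\T)]$ thus determines a
unique cofinal well-founded branch, and this branch is in $V$ by
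homogeneity. These choices cannot amount to an iteration strategy for
$R$. Hence there is a tree $\T\in V$ on $R$ such that $L[\M(\T)]$ adds no
bounded subset of $\delta(\T)$ to $\M(\T)$ and keeps $\delta(\T)$ Woodin.
Set $W=L[\M(\T)]$. Its bounded subsets of $\eta$ are in $R$, and hence in
$P$.

\bigskip
{\bf The limit step.} We first pull Q-structures back to countably closed
hulls.

\begin{lemma}\label{pull}
Let $\delta\in\Delta$ satisfy the inductive statements. Let
$\pi\colon H\to H_\Theta$ be elementary, where $H$ is transitive,
${}^\omega H\subset H$, ${\rm Card}(H)<\delta$, and $\pi(\bar P)=K|\delta$.
Then $\bar P$ has a countably iterable Q-structure.
\end{lemma}

{\sc Proof.} Set $X=\ran(\pi)$, $\gamma=\sup(X\cap\delta)$, and
$Q=Q^K(\gamma)$. Since $K|\gamma\prec K|\delta$, we have $\gamma\in Q$.
Let $n$ be least such that a partial $\rS_{n+1}^Q$ function maps a bounded
subset of $\gamma$ cofinally into $\gamma$. Then $\rho_{n+1}(Q)=\gamma$.
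Let $p$ be the $(n+1)$st standard parameter of $Q$ over $\gamma$. If there
is no such $n$, set $n=\omega$ and $p=\emptyset$, and let all hulls below
be fully elementary. Put
$$Z=\Hull^Q_{n+1}((X\cap\gamma)\cup\{\gamma\}\cup p).$$

We claim that $Z\cap\gamma=X\cap\gamma$. Let
$v=\tau^Q(a,\gamma,p)<\gamma$, where $\tau$ is a Skolem term and
$a\subset X\cap\gamma$ is finite. Pick a countable $Y\prec H_\Theta$ which
contains $K|\delta$, $Q$, $X\cap\gamma$, $a$ and $v$. Let
$\beta=\sup(Y\cap\gamma)$. It is the supremum of a countable subset of
$X$, so $\beta\in X\cap\gamma$. Consequently $Q^K(\beta)\in X$.

Suppose that $n=\omega$. As $\gamma$ is definably regular over $Q$, the
hull of $\beta\cup\{\gamma\}$ in $Q$ meets $\gamma$ in $\beta$. Its
collapse $R$ is a Q-structure for $K|\beta$ by elementarity. So
$R=Q^K(\beta)$, and $v=\tau^R(a,\beta)\in X$.

Suppose that $n<\omega$. Let $\sigma\colon Q_Y\to Q$ invert the collapse
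of $Y\cap Q$, with $\sigma(\gamma_Y,p_Y)=(\gamma,p)$. By the minimality of
$n$, (F5) applies to $\sigma\colon Q_Y|\gamma_Y\to K|\beta$. Let
$i\colon Q_Y\to R$ be the resulting map, so that $i(\gamma_Y)=\beta$. By
(F5) (i), $R$ is a short good extension of $K|\beta$. The ordinal $\beta$
is Woodin in $R$. It is also $\rS_{n+1}$ singular over $R$, since $i$ maps
$\gamma_Y$ cofinally into $\beta$. Hence $R=Q^K(\beta)\in X$. Being solid
and generating, $i(p_Y)$ is the standard parameter of $R$ over $\beta$, so
it is in $X$ too. Thus $v=\tau^R(a,\beta,i(p_Y))\in X$.

This proves the claim. The collapse $\bar Q$ of $Z$ is therefore a
countably iterable extension of $\bar P$ in which
$\bar\delta=\pi^{-1}(\delta)$ is Woodin. If $n=\omega$, it is a
Q-structure by elementarity. If $n<\omega$, pick $\alpha\in X\cap\gamma$
such that $\Hull^Q_{n+1}(\alpha\cup\{\gamma\}\cup p)$ is cofinal in
$\gamma$. By $\rS_{n+1}$ elementarity, the corresponding hull of $\bar Q$
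is cofinal in $\bar\delta$. The core of $\bar Q$ over $\bar\delta$ then
defines a singularization of $\bar\delta$, by Lemma \ref{comp} (b), and it
is as required. \hfill $\square$

\begin{lemma}\label{limit}
Let $\lambda<\Omega$ be a limit of members of $\Delta$, and suppose that
the inductive statements hold below $\lambda$. Let
$\pi\colon H\to H_\Theta$ be elementary, where $H$ is transitive,
${}^\omega H\subset H$, $\pi(\bar K)=K|\lambda$, and
${\rm Card}(H)<\sup(\ran(\pi)\cap\lambda)$. Then $\bar K$ has a short,
countably iterable extension $R$, of degree $n$ say, with
$\rho_{n+1}(R)<\bar\lambda=\pi^{-1}(\lambda)$.
\end{lemma}

{\sc Proof.} Let $D$ be the set of Woodin cardinals $\delta$ of $\bar K$
with $\pi(\delta)>{\rm Card}(H)$. It is cofinal in $\bar\lambda$. For
$\delta\in D$, Lemma \ref{pull} gives a Q-structure for $\bar K|\delta$,
and this escapes $\bar K$. Let $R_\delta$ be its least short level which
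escapes $\bar K$. We give $R_\delta$ the degree $n_\delta$ with
$$\rho_{n_\delta+1}(R_\delta)\leq\delta<\rho_{n_\delta}(R_\delta).$$
Then $R_\delta$ is countably iterable. By Lemma \ref{comp} (a) and
minimality, $R_\delta$ and $\bar K$ have the same subsets of $\delta$.
Hence if $\delta<\delta^*$ are in $D$, then $R_{\delta^*}$ is a good
extension of $\bar K|\delta$, and $R_\delta$ escapes it.

\bigskip
{\bf Claim 1.} There is $\delta_0\in D$ such that
$\rho_{n_\delta+1}(R_\delta)\leq\delta_0$ for all
$\delta\in D\setminus\delta_0$.

\bigskip
{\sc Proof} of Claim 1. Otherwise there are $\delta_0<\delta_1<\dots$ in
$D$ such that the projectum in question for $R_{\delta_{j+1}}$ is above
$\delta_j$, for all $j$. Collapse a countable hull of this sequence to
$(R_j\colon j<\omega)$, and fix a strategy for $R_0$. By Lemma \ref{comp}
(d), $R_1$ embeds into a model reached from $R_0$ with a drop. Pull the
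strategy back to $R_1$, apply Lemma \ref{comp} (d) to $R_1$ and $R_2$, and
copy the resulting tree. Continuing in this way, we get a stack on $R_0$
which follows the strategy and drops infinitely often. This is
impossible. \hfill $\square$ (Claim 1)

\bigskip
Discard the members of $D$ below $\delta_0$. Let $\delta<\delta^*$ be in
$D$. By Claim 1 and universality, the core of $R_{\delta^*}$ over $\delta$
is short and has the same subsets of $\delta$ as $\bar K$. This core and
$R_\delta$ escape each other, so they are equal. In particular
$n_\delta=n$ is constant. Let
$$\sigma_{\delta\delta^*}\colon R_\delta\to R_{\delta^*}$$
be the core map. It is an $n$-embedding which fixes $\delta+1$ pointwise.

Let $p_\delta$ be the $(n+1)$st standard parameter of $R_\delta$ over
$\delta_0$. By solidity, $p_{\delta^*}\setminus(\delta+1)$ is the standard
parameter of $R_{\delta^*}$ over $\delta$, so
$p_{\delta^*}\in\ran(\sigma_{\delta\delta^*})$. Each $p_\delta$ is the
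least $q$ such that the $\rS_{n+1}$ theory of $(\delta_0+1)\cup q$ is not
in $\bar K$. It follows that
$\sigma_{\delta\delta^*}(p_\delta)=p_{\delta^*}$. Hence the maps commute,
and
$$t={\rm Th}_{n+1}^{R_\delta}((\delta_0+1)\cup p_\delta)\notin\bar K$$
does not depend on $\delta$.

Let $R$ be the direct limit of this system. Suppose for the moment that
$R$ is well-founded and countably iterable in degree $n$. It has $\bar K$
as an initial segment, it has the same bounded subsets of $\bar\lambda$ as
$\bar K$, and $\rho_n(R)\geq\bar\lambda$. By smallness, $\bar\lambda$ is a
strong cutpoint. Finally, $R$ is generated by $\bar\lambda$ and the common
image of the $p_\delta$, this image is solid, and $t$ is $\rS_{n+1}$ over
$R$. So $R$ is as desired.

It remains to prove the iterability of $R$. After collapsing a countable
hull which contains the system and a counterexample, we may assume that
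$D$ and all the $R_\delta$ are countable and that the $R_\delta$ are
iterable. We shall embed $R$ into an iterable premouse.

Compare all the $R_\delta$ simultaneously, using padded trees $\T_\delta$.
These trees are above $\delta_0$. Some main branch does not drop. The last
model of such a branch defines $t$, while no model of the comparison
contains $t$. A last model which is a proper level of another one would be
sound, and would thus define $t$. So all trees have the same last model
$S$. A drop in model along a main branch would put $t$ into some
$R_\delta$, and a drop in degree would contradict the $n$-soundness of
$S$. We therefore have $n$-embeddings
$$i_\delta\colon R_\delta\to S,$$
and each $i_\delta(p_\delta)$ is the standard parameter $p$ of $S$ over
$\delta_0$.

\bigskip
{\bf Claim 2.} Let $\varepsilon$ be Woodin in $S$, where
$\delta_0<\varepsilon<\rho_n(S)$. Let $\zeta<\varepsilon$ be the supremum
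of the smaller Woodin cardinals of $S$. Then
$Z=\Hull_{n+1}^S((\zeta+1)\cup\{\varepsilon\}\cup p)$ is cofinal in
$\varepsilon$.

\bigskip
{\sc Proof} of Claim 2. Suppose that
$\gamma=\sup(Z\cap\varepsilon)<\varepsilon$. As $t\notin S$, $Z$ is
cofinal in $\rho_n(S)$. Consider an $\rS_{n+1}$ Skolem function with
parameters $\varepsilon$ and $p$, restricted to arguments and values below
$\varepsilon$. It is the increasing union of its approximations at stages
in $Z\cap\rho_n(S)$, and these are elements of $Z$. Since $\varepsilon$ is
regular in $S$, each of them maps $[\gamma]^{<\omega}$ into $\gamma$.
Therefore
$$\Hull_{n+1}^S(\gamma\cup\{\varepsilon\}\cup p)\cap\varepsilon=\gamma.$$
The collapse $S'$ of this hull is a good extension of $S|\gamma$ in which
$\gamma$ is Woodin, and $t$ is $\rS_{n+1}$ over $S'$. But $\gamma$ is a
limit cardinal of $S$ in $(\zeta,\varepsilon)$, so $Q^S(\gamma)$ exists
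and escapes $S'$. By Lemma \ref{comp} (b), $t\in S$, a contradiction.
\hfill $\square$ (Claim 2)

\bigskip
{\bf Claim 3.} If $\delta<\delta^*$ are in $D$, then
$i_\delta\upharpoonright(\delta+1)=i_{\delta^*}\upharpoonright(\delta+1)$.

\bigskip
{\sc Proof} of Claim 3. Let $\alpha$ be the first stage such that the
branch of $\T_\delta$ to $\alpha$ does not drop and no disagreement below
the image of $\delta$ remains. We show that $\T_\delta$ and
$\T_{\delta^*}$ are the same tree on $\bar K|\delta$ up to and including
$\alpha$. This suffices, because the image of $\delta$ is a strong
cutpoint on both sides, so that the rest of both trees is above it.

As long as the trees agree, their non-dropping models and maps agree up to
and including the image of $\delta$. This is because $\delta<\rho_n$ in
both $R_\delta$ and $R_{\delta^*}$, and the two have the same subsets of
$\delta$. Their dropping models are identical. So the trees can only
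diverge at a limit stage, by choosing distinct cofinal branches $b$ and
$c$ of a common tree $\T$. Let $\M_b$ and $\M_c$ be the respective models
of $\T_\delta$ and $\T_{\delta^*}$, and set $\varepsilon=\delta(\T)$.
Neither model is $\M(\T)$, since it would then be the last model of a
dropping main branch.

If $\varepsilon$ is Woodin in $\M_b$ or in $S$, then by smallness the rest
of $\T_\delta$ is above $\varepsilon$. In that case $b$ is part of the
main branch, and $\M_b$ and $S$ have the same subsets of $\varepsilon$.
The same holds for $c$. Thus $\varepsilon$ is Woodin in all or in none of
$\M_b$, $\M_c$ and $S$. If it is Woodin in none, then
$Q^{\M_b}(\varepsilon)=Q^{\M_c}(\varepsilon)$, contrary to (F4).

So $\varepsilon$ is Woodin in all three. Then $b$ and $c$ do not drop,
$\varepsilon<\rho_n(S)$, and the maps from $\M_b$ and $\M_c$ into $S$ fix
$\varepsilon+1$ pointwise. Let $\zeta$ and $Z$ be as in Claim 2. We may
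compute $Z\cap\varepsilon$ in $\M_b$, using the image of $p_\delta$, and
also in $\M_c$, using the image of $p_{\delta^*}$. Choose $\xi\in b$ and
$\xi'\in c$ so large that $i_{\xi b}$ and $i_{\xi'c}$ have critical points
above $\zeta$ and have $\varepsilon$ in their ranges. Then
$$Z\cap\varepsilon\subset\ran(i_{\xi b})\cap\ran(i_{\xi'c}).$$
By Claim 2, this contradicts (F4). \hfill $\square$ (Claim 3)

\bigskip
As $R_\delta$ is generated by $(\delta+1)\cup p_\delta$, Claim 3 gives
$i_{\delta^*}\circ\sigma_{\delta\delta^*}=i_\delta$. The maps $i_\delta$
therefore induce an $n$-embedding of $R$ into $S$. Hence $R$ is
well-founded and iterable. \hfill $\square$

\bigskip
Let $\lambda$ be as in Lemma \ref{limit}. We prove
{\bf A}${}_{3,\lambda}$. Let $N$ be a good extension of $K|\lambda$ of
degree $k$. Pick $\pi$ as in the lemma, with
${\rm Card}(H)=2^{\aleph_0}$ and $N=\pi(\bar N)$. The premouse $R$ given by
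the lemma escapes $\bar N$, since it defines a bounded subset of
$\bar\lambda$ which is not in $\bar K$. By Lemma \ref{comp} (c), $\bar N$
is countably iterable. So is $N$, as otherwise a countable witness would
embed into $\bar N$. Now for each $\delta\in\Delta\cap\lambda$, $N$ is a
good extension of $K|\delta$, and {\bf A}${}_{3,\delta}$ gives
$\rho_{k+1}(N)\geq\delta$. Thus $\rho_{k+1}(N)\geq\lambda$.

The case $N=K|\lambda$ gives {\bf A}${}_{1,\lambda}$, and
{\bf A}${}_{2,\lambda}$ is vacuous. This completes the induction. We have
proved Theorem \ref{main} except for the covering statement in (3), which
is dealt with in the next section.

\bigskip
{\sc Proof} of Corollary \ref{finite}. Either hypothesis implies (S) and
that $\Delta$ has exactly $n$ elements. In case (b), the model $W$ of
Theorem \ref{main} (2) cannot exist.

In case (a), suppose that the construction stops. If it stops in Case 1
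with $\eta'=\Omega$, then $N$ has $n+1$ Woodin cardinals. It also has
active levels above them, since $K^c$ is closed under sharps. Otherwise we
obtained a stable premouse $M$, namely $N$ or $\M(\T)$. Let $m$ be the
number of members of $\Delta$ above its height. By (F2) and stability,
$M_m^\#(M)$ is a countably iterable ordinary premouse. Either way there is
a countably iterable active premouse with $n+1$ Woodin cardinals, so
$M_{n+1}^\#$ exists. \hfill $\square$

\bigskip
Under either hypothesis of Corollary \ref{finite}, $\Sigma$ also works for
all trees on $K$ which visit the windows in increasing order and use fewer
than $\eta'$ extenders in each window $(\eta,\eta')$. Indeed, such a tree
$\T$ is local, and its maps fix the members of $\Delta$. If $\Sigma$
failed at $\T$, then $\M(\T)$ would be stable by Lemma \ref{trees}, and
the proof just given would apply to it.

\section{An application.}

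The covering theorem for a core model over $K|\eta$ says nothing about the
successor of $\eta$ itself. The lemmas of the limit step fill this gap.

\begin{thm}\label{cover}
Assume {\rm (S)}. Let $\eta<\Omega$ be a Woodin cardinal or a limit of
Woodin cardinals, and suppose that $K|\eta'$ exists. Then
${\rm cf}(\eta^{+K})\geq\eta$. In particular, if $\eta$ is singular, then
$\eta^{+K}=\eta^+$.
\end{thm}

{\sc Proof.} Suppose that ${\rm cf}(\eta^{+K})<\eta$. As $\eta$ is a
strong limit cardinal, there is an elementary $\pi\colon H\to H_\Theta$
such that $H$ is transitive, ${}^\omega H\subset H$,
${\rm Card}(H)<\sup(\ran(\pi)\cap\eta)$, and $\ran(\pi)$ contains
$K|\eta^{+K}$ and is cofinal in $\eta^{+K}$. Write
$\pi(\bar\eta,\bar N)=(\eta,K|\eta^{+K})$.

By Lemma \ref{pull} or Lemma \ref{limit}, some short good extension of
$\bar N|\bar\eta$ escapes $\bar N$. Let $R$ be its least short level which
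does so. By Lemma \ref{comp} (a) and minimality,
$R|\bar\eta^{+R}=\bar N$. Let $n$ be such that
$\rho_{n+1}(R)\leq\bar\eta<\rho_n(R)$, and set
$$\tilde R={\rm Ult}_n(R,\pi\upharpoonright\bar N).$$
By (F5) (ii), $\tilde R$ is a short good extension of $K|\eta$. It has
$K|\eta^{+K}$ as an initial segment, because $\pi\upharpoonright\bar N$ is
cofinal. By (F3), $\tilde R$ is a level of $K$. But a level of $K$ which
projects to $\eta$ has height less than $\eta^{+K}$, a contradiction.
\hfill $\square$

\bigskip
Every singular cardinal below $\Omega$ lies in a window or is a limit of
Woodin cardinals. So (F3) and Theorem \ref{cover} complete the proof of
Theorem \ref{main} (3).

\end{document}
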